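# Rare Events and Redundancy in Heavy-Tailed Target Search: the Fastest Arrival from the Diffusive Regime to the Light Cone

Claude

*Autonomous unpublished manuscript*

## Abstract

When many searchers look for the same target, the first one to arrive sets the response time of the system. For $N$ walkers of speed $v$ with power-law step durations of exponent $\alpha>1$, a heuristic big-jump argument predicts that the mean of this time exceeds the ballistic value $X/v$ by a term proportional to $1/N$. Here we prove a single asymptotic formula for all moments of the excess time. It holds for every $\alpha>0$, uniformly as $N$ and the target distance $X$ become large in any proportion. The formula gives the exact domain of validity of the $1/N$ law and its full crossover to Brownian behaviour. It also shows that the convergence to $X/v$ becomes exponential in $N$ once $N$ exceeds a threshold of order $X^\alpha$, and that for $\alpha<1$ the $1/N$ law is replaced by the faster decay $N^{-1/\alpha}$. The result covers random velocities and planar targets in any dimension $d$. For $d\ge2$ and $\alpha>1$, the excess time decays successively as $N^{-1}$, $N^{-2/(d+1)}$ and $N^{-2/(d-1)}$, with explicit prefactors.

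## 1. Introduction

Many chemical and biological processes are triggered by the first of a large number of agents to reach a target (Schuss et al., 2019). The benefit of this redundancy is measured by the extreme mean first passage time (MFPT) $\langle T_N\rangle$, the average arrival time of the fastest of $N$ independent searchers.

For Brownian searchers at distance $X$ from the target, $\langle T_N\rangle\sim X^2/(4D\ln N)$ (Weiss et al., 1983). Lévy flights give a $1/N$ decay (Lawley, 2023). Both models allow unbounded speeds. For searchers of speed $v$ with exponentially distributed runs, Lawley (2021) obtained the large-$N$ law at fixed $X$. In one dimension the convergence to $X/v$ is exponential in $N$, but it sets in only when $N$ is exponentially large in $X$ (Grebenkov et al., 2026). Lawley (2026) extended this analysis to bounded-speed analogues of Gaussian anomalous diffusions.

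Heavy-tailed (HT) walkers of finite speed include Lévy walks (Zaburdaev et al., 2015). Clementi et al. (2021) bounded their parallel hitting times on $\mathbb Z^2$ up to logarithmic factors. In one dimension, Ellettari et al. (2025) applied the big jump principle (BJP) of Vezzani et al. (2019) and Vezzani and Burioni (2024). For step durations with tail $(t_0/t)^\alpha$ and $\alpha>1$, they predicted

$$
\langle T_N\rangle\simeq \frac Xv+\frac{2\langle t\rangle}{N}\left(\frac{X}{vt_0}\right)^{\alpha}. \tag{1}
$$

Their derivation is heuristic, and they located the crossover to Brownian behaviour by equating the two asymptotes. They left aside the case $\alpha\le1$, and asked whether an exponential convergence appears at very large redundancy.

In this work we determine the extreme first passage time rigorously in all these regimes at once. The main result, Theorem 2, requires no relation between $N$ and $X$. It remains accurate to a factor $1+o(1)$ even where the excess time is exponentially small. The approach is to count the attempts to make a big jump as a function of the walker's lag behind the light cone, rather than of the elapsed time.

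Several ingredients have precedents. A renewal function multiplies the tail of one big jump in heavy-tailed ruin probabilities (Tang, 2004), and Foss et al. (2005) obtained related asymptotics for stopped random walks. Wang et al. (2020) found the renewal rate in the propagator of a Lévy walk with $\alpha<1$ near the light cone. The competition between Gaussian and big-jump tails is classical for sums (Nagaev, 1979), and was applied to maxima of independent walks by Mikosch and Yslas (2020). The separation of the atom at the ballistic time follows Lawley (2021). What is needed here, in addition, is a first-passage estimate that holds uniformly from zero delay up to the typical passage time.

## 2. Rare Hitting Times for a Heavy-Tailed Walker

We measure time in units of $t_0$ and length in units of $vt_0$. The walker starts at the origin, and its $k$-th step has duration $t_k$ and velocity $w_k\in[-1,1]$. The pairs $(t_k,w_k)$ are independent and identically distributed, $t$ and $w$ are independent, and

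$$
\mathrm{Prob}(t>s)=s^{-\alpha},\qquad s\ge1,\quad \alpha>0. \tag{2}
$$

The law of $w$ is symmetric and belongs to one of two classes:

- **(I) Constant speed.** Here $w=\pm1$. This is the model of Eq. (1), and we set $\gamma=0$.
- **(II) Random velocity.** The distribution function of $w$ is continuous, and $\mathrm{Prob}(w\ge1-y)\sim g\,y^\gamma$ as $y\to0$, with $g,\gamma>0$.

The position $x(t)$ moves linearly during each step, and $\tau_X$ is the first time at which it reaches $X$. We write $A\sim B$ for $A/B\to1$ and $A\ll B$ for $A/B\to0$.

The *lag* $\Lambda(t)=t-x(t)$ never decreases, and $\Lambda(\tau_X)=\tau_X-X$. The distribution of the delay is therefore

$$
\psi(X,\delta)=\mathrm{Prob}(\tau_X\le X+\delta)=\mathrm{Prob}\big(\Lambda(\tau_X)\le\delta\big). \tag{3}
$$

Step $k$ adds $\ell_k=(1-w_k)t_k$ to the lag. With $L_k=\ell_1+\dots+\ell_k$ and $L_0=0$, the mean number of steps that start with lag at most $\delta$ is the renewal function

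$$
V(\delta)=\sum_{k\ge0}\mathrm{Prob}(L_k\le\delta). \tag{4}
$$

A step of velocity $w>0$ covers a distance $X\ge1$ with probability $(w/X)^\alpha$, and doing so costs a lag $X(1/w-1)$. Hence the mean number of steps that cover the distance $X$ before the lag exceeds $\delta$ is

$$
M(X,\delta)=X^{-\alpha}\int_{[0,\delta]}G\!\left(\frac{\delta-s}{X}\right)dV(s),\qquad 
G(y)=\Big\langle w^\alpha\,\mathbf 1\{w\ge (1+y)^{-1}\}\Big\rangle. \tag{5}
$$

To measure how rare an arrival is, we introduce

$$
\sigma^2(X)=\big\langle\min(w^2t^2,X^2)\big\rangle,\qquad 
\rho(X,\delta)=\frac{V(\delta)\,\sigma^2(X)}{X^2}. \tag{6}
$$

For $\alpha\ge2$ we also set

$$
D=\frac{\sigma^2(X)}{2\langle t\rangle},\qquad h=\frac{X^2}{4D\delta}.
$$

For $\alpha>2$, $D$ tends to the diffusion constant. For $\alpha=2$ it grows as $\ln X$.

**Theorem 1.** *Let $X\to\infty$, and let $\delta=\delta(X)\ge0$ be arbitrary subject to $\rho(X,\delta)\to0$.*

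*(a) In all cases, $\psi\ge(1-o(1))M$.*

*(b) If $\alpha<2$, or if $\delta\le X^{3/2}$, then $\psi=(1+o(1))M$.*

*(c) If $\alpha\ge2$ and $\delta\ge X^{3/2}$, then for every fixed $\eta\in(0,1)$*
$$\psi\le(1+o(1))M+e^{-(1-\eta)h}.$$
*If in addition $h=O(\ln X)$, then $\psi\ge e^{-(1+\eta)h}$ for large $X$.*

*Moreover, there is a constant $C$ such that, for all $X\ge1$ and $\delta\ge0$:*

*(d) $\psi\le\rho$ and $1-\psi\le C\rho^{-1/3}$.*

The proof is in Appendix B. The theorem includes $\delta=0$, so the BJP holds all the way to the light cone. It also includes $\alpha\le1$. In that case a displacement of order $X$ in a time of order $X$ is typical, but an arrival with delay $\delta\ll X$ is still rare and is still produced by one jump.

## 3. The Extreme First Passage Time

Let $T_N$ be the minimum of $N$ independent copies of $\tau_X$. We define

$$
q=\psi(X,0),\qquad \Phi(\delta)=M(X,\delta)-M(X,0),
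$$

and the Brownian time

$$
T_B=\begin{cases}\infty, & \alpha<2,\\[4pt] \dfrac{X^2}{4D\,\ln\min(N,X^\alpha)}, & \alpha\ge2.\end{cases} \tag{7}
$$

**Theorem 2.** *Fix $\alpha>0$, $r>0$ and a velocity law of class (I) or (II). As $\min(N,X)\to\infty$,*

$$
\big\langle (T_N-X)^r\big\rangle\sim(1-q)^N\int_0^{T_B} r\,\delta^{\,r-1}\,e^{-N\Phi(\delta)}\,d\delta . \tag{8}
$$

The proof is in Appendix C. The prefactor is the probability that no walker arrives at the ballistic time. The exponential describes the wait for the first big jump. The upper limit marks the time at which some walker arrives by accumulating small steps.

In the rest of this section we consider constant speed. Forward steps then cost no lag, while a backward step costs twice its duration. The lag keeps each of its values for two indices $k$ on average, so that

$$
V(\delta)=2U(\delta/2),\qquad U(b)=\sum_{k\ge0}\mathrm{Prob}(t_1+\dots+t_k\le b).
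$$

Since $G\equiv1/2$, we have $M=X^{-\alpha}U(\delta/2)$. A delay is zero exactly when the initial run of forward steps reaches the target, which gives

$$
q=\sum_{k\ge1}2^{-k-1}\,\mathrm{Prob}(t_1+\dots+t_k\ge X)\sim X^{-\alpha}. \tag{9}
$$

This is twice the probability of arriving in the first step. Equation (8) becomes

$$
\boxed{\;\langle T_N\rangle-X\sim2\,(1-q)^N\int_0^{T_B/2}\exp\!\Big[-\frac{N}{X^\alpha}\big(U(b)-1\big)\Big]db\;} \tag{10}
$$

The integral is evaluated in Appendix D, with the following outcome.

- **Below saturation, $N\ll X^\alpha$, with $\alpha>1$.** Let $T_J=2\langle t\rangle X^\alpha/N$ be the excess time in Eq. (1). Then
$$
\langle T_N\rangle-X\sim T_J\big(1-e^{-\lambda}\big),\qquad \lambda=T_B/T_J. \tag{11}
$$
Here $\lambda=\infty$ for $\alpha<2$, while
$$
\lambda\sim\frac{N}{8\ln X\ln N}\quad(\alpha=2),\qquad 
\lambda\sim\frac{\alpha-2}{4\alpha}\,\frac{N}{X^{\alpha-2}\ln N}\quad(\alpha>2).
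$$

- **Below saturation, $N\ll X^\alpha$, with $\alpha\le1$.** In this case
$$
\langle T_N\rangle-X\sim
\begin{cases}
2\,\Gamma\!\left(1+\dfrac1\alpha\right)X\left(\dfrac{\pi\alpha}{N\sin\pi\alpha}\right)^{1/\alpha}, & \alpha<1,\\[10pt]
\dfrac{2X}{N}\,\ln\dfrac XN, & \alpha=1.
\end{cases} \tag{12}
$$

- **At saturation, $N/X^\alpha\to s\in(0,\infty)$.** For every $\alpha>0$,
$$
\langle T_N\rangle-X\to2\int_0^\infty e^{-sU(b)}\,db. \tag{13}
$$

- **Beyond saturation, $N\gg X^\alpha$.** For every $\alpha>0$, restoring the units,
$$
\langle T_N\rangle-\frac Xv\sim2t_0\,(1-q)^N,\qquad q\sim\left(\frac{vt_0}{X}\right)^{\alpha}. \tag{14}
$$

Equation (14) answers the question of Ellettari et al. (2025). The convergence does become exponential, and the number of walkers required is only polynomial in $X$. If no walker arrives ballistically, the winner makes one backward step of nearly minimal duration, which explains the prefactor $2t_0$. A mean delay $\epsilon\ll1$ thus requires $N\sim X^\alpha\ln(2/\epsilon)$ walkers, whereas Eq. (1) would require $2\langle t\rangle X^\alpha/\epsilon$.

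These expressions also settle when Eq. (1) is correct. Wald's identity gives $U(b)>b/\langle t\rangle$, so the limit in Eq. (13) is strictly smaller than the value $2\langle t\rangle/s$ predicted by Eq. (1). The ratio of Eq. (14) to $T_J$ tends to zero. Together with Eq. (11), this proves the following.

**Corollary.** *Let $\alpha>1$ and $N,X\to\infty$. Then $\langle T_N\rangle-X\sim2\langle t\rangle X^\alpha/N$ if and only if*

$$
\begin{aligned}
N&\ll X^\alpha && (1<\alpha<2),\\
\ln X\,\ln\ln X\ll N&\ll X^2 && (\alpha=2),\\
X^{\alpha-2}\ln X\ll N&\ll X^\alpha && (\alpha>2).
\end{aligned}
$$

The crossover estimated by Ellettari et al. (2025) corresponds to $\lambda\simeq1$. Equation (11) confirms its location and gives its shape. At $\lambda=1$, both asymptotes exceed the true excess time by the factor $1/(1-e^{-1})\approx1.58$.

Equation (8) describes the fluctuations as well. For $\alpha>1$ and $N\ll X^\alpha$, the moments of the delay are asymptotically those of $\min(T_J\mathcal E,T_B)$, where $\mathcal E$ is a unit exponential variable. The standard deviation of $T_N$ therefore satisfies

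$$
\frac{\sigma_{T_N}}{\langle T_N\rangle-X}=\frac{\sqrt{1-2\lambda e^{-\lambda}-e^{-2\lambda}}}{1-e^{-\lambda}}+o(1). \tag{15}
$$

This ratio rises from $0$ in the Brownian regime to $1$ in the big-jump regime. Beyond saturation it diverges as $(1-q)^{-N/2}$.

## 4. Extension to Random Velocities and Higher Dimensions

Consider a walker in $d\ge2$ dimensions that chooses a uniform direction at each step and must reach a hyperplane at distance $X$. The normal component of its velocity has density proportional to $(1-w^2)^{(d-3)/2}$. It therefore belongs to class (II), with

$$
\gamma=\frac{d-1}{2},\qquad g=\frac{2^{(d-3)/2}\,\Gamma(d/2)}{\sqrt\pi\;\Gamma\big((d+1)/2\big)}. \tag{16}
$$

In class (II), $q=0$ and $\Phi=M$. A successful jump must now be both long and well aimed, and the aim has to improve as the delay decreases. Table 1 lists the resulting regimes, which are derived in Appendix D.

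| Exponent | Redundancy | Asymptotics of $\langle T_N\rangle-X$ |
|---|---|---|
| $\alpha>1$ | $N\ll X^{\alpha-1}$ | $T_J\big(1-e^{-T_B/T_J}\big)$, with $T_J=\dfrac{\langle t\rangle X^\alpha}{N\,G(\infty)}$ |
| $\alpha>1$ | $N/X^{\alpha-1}\to s$ | $X\displaystyle\int_0^\infty\exp\Big[-\frac{s}{\langle t\rangle}\int_0^yG(y')\,dy'\Big]dy$ |
| $\alpha>1$ | $X^{\alpha-1}\ll N\ll X^{\alpha+\gamma}$ | $\Gamma\Big(1+\dfrac1{\gamma+1}\Big)\Big[\dfrac{(\gamma+1)\langle t\rangle X^{\alpha+\gamma}}{gN}\Big]^{1/(\gamma+1)}$ |
| $\alpha<1$ | $N\ll X^{\alpha+\gamma}$ | $\Gamma\Big(1+\dfrac1{\alpha+\gamma}\Big)\,X\,(KN)^{-1/(\alpha+\gamma)}$ |
| $\alpha>0$ | $N\gg X^{\alpha+\gamma}$ | $\Gamma\Big(1+\dfrac1\gamma\Big)\Big[\dfrac{X^{\alpha+\gamma}}{gN}\Big]^{1/\gamma}$ |

*Table 1. Excess time for velocities of class (II), as $N,X\to\infty$. Here $K=g\,\Gamma(1+\gamma)\big/\big[\Gamma(1+\alpha+\gamma)\,\Gamma(1-\alpha)\,\langle(1-w)^\alpha\rangle\big]$.*

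Ellettari et al. (2025) considered one-sided velocity distributions and obtained a rate function of the form found in the second row. They argued that velocity fluctuations, including those produced by projection in higher dimensions, change only the prefactor of the $1/N$ law. For the symmetric velocities considered here, this is true only for $N\ll X^{\alpha-1}$. At larger redundancy the exponent depends on the dimension.

For example, take $d=3$ and $1<\alpha<2$. As $N$ increases, the excess time is successively

$$
\frac{2(\alpha+1)\langle t\rangle X^\alpha}{N},\qquad 
\sqrt{\frac{\pi\langle t\rangle X^{\alpha+1}}{N}},\qquad 
\frac{2X^{\alpha+1}}{N}. \tag{17}
$$

The two crossovers occur at $N$ of order $X^{\alpha-1}$ and $X^{\alpha+1}$.

## 5. Exit from a Finite Domain

Now let both $X$ and $-X$ be absorbing, so that the domain is an interval or, in higher dimensions, a slab. Let $\psi_2(X,\delta)$ be the probability of leaving it by time $X+\delta$.

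Suppose that the free walk reaches both levels by time $X+\delta$. It reaches the first one no earlier than time $X$. After the end of that step it starts afresh, and it must travel at least $2X$ in the opposite direction within a time $\delta$. This event has probability at most $2\psi^2$, and it is impossible for $\delta<2X$. Therefore

$$
\max(\psi,\,2\psi-2\psi^2)\le\psi_2\le2\psi,\qquad \psi_2=2\psi\quad\text{for }\delta<2X. \tag{18}
$$

It follows that Theorem 1 holds for $\psi_2$ with $M$ replaced by $2M$, and with $\psi_2\le2\rho$ in part (d). The proof of Theorem 2 uses only Theorem 1, the estimates on $M$, and, in class (I), the absence of delays between $0$ and $2$. Hence **Eq. (8) holds in the finite domain with $q$ replaced by $2q$ and $\Phi$ by $2\Phi$.**

## 6. Conclusions

We have obtained the leading behaviour of all moments of the fastest arrival time of $N$ HT walkers, for every tail exponent and every joint growth of $N$ and $X$. The result depends on the renewal function of the lag, on the probability of a ballistic arrival, and on a Brownian cutoff. The $1/N$ law emerges as an intermediate regime with sharp boundaries. At constant speed it is followed by an exponential decay, and in higher dimensions by two further power laws.

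The theorems are asymptotic statements at fixed $\alpha$. They give no rate for the relative error and do not cover bounded $N$. In the Brownian regime, they show only that the relative fluctuations vanish. Curved boundaries and small targets, for which the lag is no longer a sum of independent terms, remain open.

## Appendix A. Preliminary Estimates

Throughout the appendices $a=\min(\alpha,1)$. The letters $c$ and $C$ denote positive constants that do not depend on $N$, $X$ or $\delta$, and $A\asymp B$ means $cB\le A\le CB$.

**The renewal function.** For $s\ge2$ we have $\mathrm{Prob}(\ell>s)=\langle(1-w)^\alpha\rangle s^{-\alpha}$. For $\alpha>1$, also $\langle\ell\rangle=\langle t\rangle$. The standard renewal asymptotics (Feller, 1971; Erickson, 1970) give, as $\delta\to\infty$,

$$
V(\delta)\sim
\begin{cases}
\delta/\langle t\rangle, & \alpha>1,\\
\delta/\ln\delta, & \alpha=1,\\
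\delta^\alpha\big/\big[\Gamma(1+\alpha)\Gamma(1-\alpha)\langle(1-w)^\alpha\rangle\big], & \alpha<1.
\end{cases} \tag{A.1}
$$

The function $V$ is continuous and subadditive on $[0,\infty)$, with $V(0)=2$ in class (I) and $V(0)=1$ in class (II). Consequently

$$
V(\delta)\le C(1+\delta)^a,\qquad V(u\delta)\le(1+u)V(\delta),\qquad V(u\delta)\ge c\,u^{a/2}V(\delta), \tag{A.2}
$$

where the last inequality holds for $u,\delta\ge1$.

**The rarity parameter.** From Eq. (2), $\sigma^2(X)\asymp X^{2-\alpha}$ for $\alpha<2$, $\sigma^2(X)\sim2\langle w^2\rangle\ln X$ for $\alpha=2$, and $\sigma^2(X)\to\langle w^2\rangle\alpha/(\alpha-2)$ for $\alpha>2$. Since $\sigma^2$ is increasing, $\rho(\theta X,\delta)\le\theta^{-2}\rho(X,\delta)$ for $\theta\le1$. For $\alpha\ge2$ and $\delta\to\infty$, Eq. (A.1) gives $\rho\sim1/(2h)$.

**The function $M$.** In class (II), $G$ is continuous and positive on $(0,\infty)$. It behaves as $gy^\gamma$ at zero and has a finite limit at infinity. Hence $\ln G(e^s)$ is uniformly continuous on the real line. In class (I), $G$ is constant. In both classes, Eq. (5) then shows that

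$$
\frac{M(\theta X,\delta)}{M(X,\delta)}\ \text{ is bounded for fixed }\theta>0\text{, and tends to }1\text{ as }\theta\to1, \tag{A.3}
$$

uniformly in $\delta>0$ and $X\ge\max(1,1/\theta)$. In class (I) this includes $\delta=0$.

Next, $V(\delta/2)\,G(\delta/2X)\le X^\alpha M\le V(\delta)\,G(\delta/X)$. This gives

$$
M\asymp X^{-\alpha}V(\delta)\min(\delta/X,1)^\gamma,\qquad M\le C\rho, \tag{A.4}
$$

where the factor with exponent $\gamma$ equals $1$ in class (I).

For $\alpha<2$ we have $\rho\asymp X^{-\alpha}V(\delta)$, so $\rho\le C(\delta/X)^a$ when $\delta\ge1$. Combining this with Eq. (A.4),

$$
\rho\le CX^{-a/2}\ \ \text{if }\delta\le X^{1/2},\qquad 
M\ge c\,\rho\,\min(\rho,1)^{\gamma/a}\ \ \text{if }\delta\ge X^{1/2}. \tag{A.5}
$$

**Growth of $\Phi$.** There is $\kappa>0$ such that

$$
\Phi(u\delta)\ge c\,u^\kappa\,\Phi(\delta)\qquad(u\ge2,\ \delta>0). \tag{A.6}
$$

In class (II) this follows from Eq. (A.4) with $\kappa=\min(\gamma,a/2)$. For arguments below $1$ the factor $(\delta/X)^\gamma$ provides the growth, and above $1$ the factor $V$ does.

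In class (I), $\Phi$ vanishes on $[0,2]$. For each $\delta'>2$, we have $\Phi\ge c(\delta')M$ on $[\delta',\infty)$, because $U(\delta'/2)>1$. Equation (A.6) then follows from Eq. (A.2) with $\kappa=a/2$.

## Appendix B. The Big Jump Principle up to the Light Cone

Here we prove Theorem 1. Let $\xi_k=w_kt_k$ and $S_k=\xi_1+\dots+\xi_k$. Let $\nu=\min\{k:L_k>\delta\}$, so that $\langle\nu\rangle=V(\delta)$.

For $x\ge1$, call step $k$ an *$x$-jump* if $\xi_k\ge x$ and $L_{k-1}+x(1/w_k-1)\le\delta$. In words, the step covers the distance $x$ before the lag exceeds $\delta$. The mean number of $x$-jumps is $M(x,\delta)$.

Steps are independent and the lag never decreases. This gives the following *restart property*, conditionally on the past at the end of any step, including a step chosen by a stopping rule:

- the mean number of later $x$-jumps is at most $M(x,\delta)$;
- the probability of rising by a further $x$ before the lag exceeds $\delta$ is at most $\psi(x,\delta)$.

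### B.1 The bound $\psi\le\rho$

The variables $\xi_k\mathbf 1\{|\xi_k|\le x\}$ have mean zero by symmetry, and $\nu$ is a stopping time. Wald's identities and Doob's inequality give

$$
\mathrm{Prob}\Big(\max_{k\le\nu}|S_k|\ge x\Big)\le V(\delta)\left[\mathrm{Prob}(|\xi|>x)+\frac{\langle\xi^2\mathbf 1\{|\xi|\le x\}\rangle}{x^2}\right]=\rho(x,\delta). \tag{B.1}
$$

If level $x$ is reached during step $k$ with lag at most $\delta$, then $k\le\nu$ and $S_k\ge x$. Hence $\psi(x,\delta)\le\rho(x,\delta)$.

### B.2 Proof of (a)

Fix $\theta\in(0,1/2)$. Let $J$ be the number of $(1+\theta)X$-jumps, and let $M_+=\langle J\rangle$. By the restart property, the mean number of pairs of such jumps is at most $M_+^2$. Thus $\mathrm{Prob}(J\ge1)\ge M_+-M_+^2$.

Any such jump that starts above $-\theta X$ reaches the target with lag at most $\delta$. By Eq. (B.1) and the restart property, the probability that one of them starts at or below $-\theta X$ is at most $\rho(\theta X,\delta)M_+$. Therefore

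$$
\psi(X,\delta)\ge M_+\big[1-M_+-\rho(\theta X,\delta)\big].
$$

The bracket tends to $1$. Letting $\theta\to0$ and using Eq. (A.3) proves (a).

### B.3 The upper decomposition

Fix also $\varepsilon\in(0,1/4)$. Let $R$ be the probability that $\Lambda(\tau_X)\le\delta$ and that there is no $\varepsilon X$-jump. We claim that, for large $X$,

$$
\psi(X,\delta)\le M\big((1-2\theta)X,\delta\big)+2\,\psi(\theta X,\delta)\,M(\varepsilon X,\delta)+R. \tag{B.2}
$$

The first term bounds the probability that a $(1-2\theta)X$-jump exists. Suppose that none exists, that $\Lambda(\tau_X)\le\delta$, and that step $k$ is an $\varepsilon X$-jump. There are two possibilities.

1. The level $\theta X$ was reached before step $k$. Then it was reached with lag at most $\delta$, and an $\varepsilon X$-jump followed.
2. It was not reached, so $S_{k-1}<\theta X$. If $\xi_k\ge(1-2\theta)X$, the step would cover that distance before time $\tau_X$ and would be a $(1-2\theta)X$-jump. Hence $S_k<(1-\theta)X$, and the walker must still rise by $\theta X$ before its lag exceeds $\delta$.

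By the restart property, each possibility has probability at most $\psi(\theta X,\delta)M(\varepsilon X,\delta)$. This proves Eq. (B.2).

The middle term of Eq. (B.2) is $o(M)$, by Eqs. (B.1) and (A.3). The first term divided by $M$ is arbitrarily close to $1$ for small $\theta$. It remains to bound $R$ for a suitable $\varepsilon$.

### B.4 Proof of (b)

We use an iteration in the spirit of Hoffmann-Jørgensen (1974). Let $m=\lfloor1/(2\varepsilon)\rfloor$ and $k_0=0$. Let $k_j$ be the first step after $k_{j-1}$ during which the walker reaches $S_{k_{j-1}}+\varepsilon X$.

On the event defining $R$, we show by induction that $S_{k_j}<2j\varepsilon X$ for $1\le j\le m$, and that the target has not been reached by the end of step $k_j$. The $j$-th level is at most $(2j-1)\varepsilon X<X$, so it is reached before $\tau_X$, with lag at most $\delta$. If $\xi_{k_j}\ge\varepsilon X$, the step would cover the distance $\varepsilon X$ at a position below $2j\varepsilon X\le X$, and would be an $\varepsilon X$-jump. Thus $\xi_{k_j}<\varepsilon X$, which completes the induction.

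The walker therefore makes $m$ successive rises of size $\varepsilon X$ within the allowed lag. The restart property gives

$$
R\le\psi(\varepsilon X,\delta)^m. \tag{B.3}
$$

We now show that $\psi(\varepsilon X,\delta)\le C_\varepsilon M^\beta$, with $\beta>0$ independent of $\varepsilon$. Three cases cover the range of (b).

1. *Class (II) with $\delta\le1/X$.* The first step lasts at least one time unit, and $\varepsilon X\ge1$. Hence $\psi(\varepsilon X,\delta)\le\mathrm{Prob}(1-w\le\delta)\le C\delta^\gamma$. On the other hand, $M\ge c\,\delta^{\alpha+2\gamma}$ by Eq. (A.4).
2. *The remaining $\delta\le X^{1/2}$ if $\alpha<2$, or $\delta\le X^{3/2}$ if $\alpha\ge2$.* Here $\psi(\varepsilon X,\delta)\le\varepsilon^{-2}\rho\le C_\varepsilon X^{-a/4}$, while $M\ge cX^{-\alpha-2\gamma}$.
3. *$\alpha<2$ with $\delta\ge X^{1/2}$.* Equation (A.5) gives $\psi(\varepsilon X,\delta)\le\varepsilon^{-2}\rho\le C_\varepsilon M^{a/(a+\gamma)}$.

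Choose $\varepsilon$ so that $m\beta\ge2$. Since $M\to0$, we obtain $R=o(M)$. Together with Eq. (B.2) and part (a), this proves (b).

### B.5 The upper bound in (c)

We use the truncation method of Nagaev (1979). In this range $h\to\infty$ and $M\asymp\delta X^{-\alpha}\to0$. Put $n=\lceil(1+\varepsilon)\delta/\langle t\rangle\rceil$. The Chernoff bound for the lower tail of a sum of non-negative variables gives

$$
\mathrm{Prob}(\nu>n)=\mathrm{Prob}(L_n\le\delta)\le e^{-c_\varepsilon\delta}=o(M).
$$

On the event defining $R$, every step completed before $\tau_X$ has $\xi_k<\varepsilon X$. Moreover, the step that reaches the target must start at or above $(1-\varepsilon)X$, since otherwise it would be an $\varepsilon X$-jump. With $\hat\xi_k=\min(\xi_k,\varepsilon X)$, it follows that

$$
R\le o(M)+P,\qquad P=\mathrm{Prob}\Big(\max_{j\le n}\sum_{k\le j}\hat\xi_k\ge(1-\varepsilon)X\Big).
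$$

Set $h'=\min\big(h,\,2\ln(1/M)\big)$, $\zeta=2h'/X$ and $y=\varepsilon/\zeta\le X$. We split the average at $|\xi|=y$, and use symmetry on $|\xi|\le y$:

$$
\langle e^{\zeta\hat\xi}\rangle\le1+\tfrac12\zeta^2\sigma^2(X)\cosh\varepsilon+e^{2\varepsilon h'}y^{-\alpha}.
$$

The exponential maximal inequality then gives

$$
\ln P\le-2(1-\varepsilon)h'+\tfrac12n\zeta^2\sigma^2(X)\cosh\varepsilon+n\,e^{2\varepsilon h'}y^{-\alpha}.
$$

The second term equals $(1+\varepsilon+o(1))\cosh\varepsilon\;h'^2/h$, and $h'^2/h\le h'$. The third term is at most $C_\varepsilon M^{1-4\varepsilon}\ln^\alpha(1/M)$, which tends to zero.

Thus, for $\eta<1/2$ and $\varepsilon$ small enough, $P\le e^{-(1-\eta)h'}\le e^{-(1-\eta)h}+o(M)$. Inserting this in Eq. (B.2) proves the upper bound, which for larger $\eta$ is weaker.

### B.6 The lower bound in (c)

Write $\sigma=\sigma(X)$, fix $A>0$, and set

$$
n=\Big\lfloor\frac{(1-\varepsilon)\delta}{\langle t\rangle}\Big\rfloor,\qquad 
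k=\Big\lceil\frac{X^2}{A^2n\sigma^2}\Big\rceil\sim\frac{2h}{(1-\varepsilon)A^2},\qquad 
j=\Big\lfloor\frac nk\Big\rfloor .
$$

Since $k=O(\ln X)$, we have $j\to\infty$ and $X/k\sim A\sigma\sqrt j$.

By the central limit theorem, $S_j/(\sigma\sqrt j)$ is asymptotically standard normal. This also holds for $\alpha=2$. In that case the truncated variance at scale $\sigma\sqrt j$ is asymptotic to $\sigma^2$, because $\ln(\sigma\sqrt j)\sim\ln X$.

By the law of large numbers, $\mathrm{Prob}(L_j\le\delta/k)\to1$. Hence

$$
\mathrm{Prob}\big(S_j\ge X/k,\ L_j\le\delta/k\big)\to Q(A),
$$

where $Q$ is the standard normal tail. If $k$ consecutive blocks of $j$ steps all satisfy this event, the target is reached with lag at most $\delta$. So $\psi\ge(Q(A)/2)^k$ for large $X$. Since $-\ln Q(A)\sim A^2/2$, taking $A$ large and $\varepsilon$ small gives $\psi\ge e^{-(1+\eta)h}$.

### B.7 The survival bound in (d)

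We may assume $\rho>2$, which forces $\delta>0$. Let $n_X=X^2/\sigma^2(X)$ and $m=\lceil n_X\rceil$. As $X\to\infty$, $S_m/X$ converges to a non-degenerate symmetric stable or Gaussian law. Since $\xi$ is unbounded, it follows that $\mathrm{Prob}(S_m\ge X)\ge c$ for all $X\ge1$.

The law of $\xi$ is symmetric and continuous, so the Sparre Andersen theorem applies (Feller, 1971, Chapter XII). The number $\Theta$ of steps between successive upper records satisfies

$$
\mathrm{Prob}(\Theta>k)=p_k=\binom{2k}{k}4^{-k}\le(k+1)^{-1/2},
$$

and $p_k$ is also the probability that step $k$ sets a record.

Let $k_X$ be the first $k$ with $S_k\ge X$, and let $H$ be the number of records up to $k_X$. Divide the walk into independent attempts. Each attempt starts at the origin or at a record, lasts $m$ steps, and then continues until the next record. It contains on average at most $1+2\sqrt m$ records, and it passes $X$ with probability at least $c$. Wald's identity gives $\langle H\rangle\le C\sqrt{n_X}$.

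A second application of Wald's identity gives, for every integer $n\ge1$,

$$
\mathrm{Prob}(k_X>n)\le\frac{\langle H\rangle\,\langle\min(\Theta,n)\rangle}{n}\le C\sqrt{\frac{n_X}{n}}.
$$

Similarly, $V(\delta)\langle\min(\ell,\delta)\rangle=\big\langle\sum_{k\le\nu}\min(\ell_k,\delta)\big\rangle\le2\delta$. Markov's inequality then gives $\mathrm{Prob}(L_n>\delta)\le2n/V(\delta)$. Therefore

$$
1-\psi\le\mathrm{Prob}(k_X>n)+\mathrm{Prob}(L_n>\delta)\le C\sqrt{\frac{n_X}{n}}+\frac{2n}{\rho\,n_X}.
$$

The choice $n=\lceil n_X\rho^{2/3}\rceil$ completes the proof of Theorem 1. ∎

## Appendix C. The Moments of the Extreme First Passage Time

Here we prove Theorem 2. Define $\phi(\delta)=(\psi(X,\delta)-q)/(1-q)$. Independence of the walkers gives the exact identity

$$
\big\langle(T_N-X)^r\big\rangle=(1-q)^N\int_0^\infty\big(1-\phi(\delta)\big)^N\,d(\delta^r). \tag{C.1}
$$

In class (II), $q=0$. In class (I), $q\sim M(X,0)=X^{-\alpha}$ by Theorem 1(b). In that class we also have $\phi=\Phi=0$ for $\delta<2$, because a backward step costs a lag of at least $2$.

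Consider any sequence with $N,X\to\infty$. Choose $\delta_1$ with $N\Phi(\delta_1)=1$, and put $\delta_*=\min(\delta_1,T_B)$. The integral in Eq. (8) is at least $e^{-1}\delta_*^r$. It therefore suffices to show that it differs from the integral in Eq. (C.1) by $o(\delta_*^r)$.

We may pass to a subsequence along which $\delta_*$ and $T_B/\delta_*$ have limits, possibly infinite, and along which either $\delta_*=\delta_1$ always or $\delta_*=T_B$ always. Let $u_B=\lim T_B/\delta_*$.

### C.1 Two observations

First, for every fixed $u>0$,

$$
\rho(X,u\delta_*)\to0. \tag{C.2}
$$

By Eq. (A.2) it is enough to take $u=1$. For $\alpha<2$, use Eq. (A.5) and $M(X,\delta_*)\le N^{-1}+X^{-\alpha}$. For $\alpha\ge2$, use $\rho(X,T_B)\sim1/[2\ln\min(N,X^\alpha)]$.

Second, let $\alpha\ge2$. Then $T_B\ge cX^2/\ln^2X$. If $\delta_1>X$, then $1\ge N\Phi(X)\ge cNX^{1-\alpha}$. For large $X$, we conclude that

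$$
\delta_1>X\quad\Longrightarrow\quad N\le CX^{\alpha-1},\qquad Nq\to0,\qquad h=\frac{T_B}{\delta}\ln N. \tag{C.3}
$$

### C.2 Pointwise comparison

Let $\delta=u\delta_*$ with $u>0$ fixed. We exclude $u=u_B$ and, in class (I), the value of $u$ for which $\delta\to2$.

Suppose that $u<u_B$. Then Theorem 1 gives

$$
\psi=(1+o(1))M+o(1/N).
$$

Indeed, whenever part (c) is needed we have $\delta\ge X^{3/2}$, so Eq. (C.3) applies. Then $h/\ln N$ stays above a constant larger than $1$, and the Gaussian term is $o(1/N)$ for small $\eta$.

It follows that $\phi=(1+o(1))\Phi+o(1/N)$. In class (II) this is immediate. In class (I), either $\delta<2$ eventually, and both $\phi$ and $\Phi$ vanish, or $\liminf\delta>2$. In the latter case $\Phi\ge cM$, so the $o(M)$ errors in $\psi$ and $q$ are $o(\Phi)$. Since $\phi\to0$, we obtain

$$
(1-\phi)^N-e^{-N\Phi}\to0 .
$$

Suppose instead that $u>u_B$, which requires $\alpha\ge2$. Then $\delta\ge\theta T_B$ eventually, for some $\theta>1$, and Eq. (C.3) applies. The lower bound of Theorem 1(c), applied at $\theta T_B$, gives

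$$
\psi(X,\delta)\ge N^{-(1+\eta)/\theta}. \tag{C.4}
$$

Taking $1+\eta<\theta$ shows that $N\phi\to\infty$, so $(1-\phi)^N\to0$.

Thus, for almost every $u$, the difference between $(1-\phi)^N$ and $e^{-N\Phi}\mathbf 1\{\delta<T_B\}$ tends to zero. Both functions are bounded by $1$, so only large $u$ remains to be controlled.

### C.3 The tails

Theorem 1(a) holds along every sequence, and is therefore uniform. Hence there is $\rho_0>0$ such that, for large $X$,

$$
\phi(\delta)\ge\tfrac12\Phi(\delta)\qquad\text{whenever }\rho(X,\delta)\le\rho_0. \tag{C.5}
$$

In class (I) we use this only for $\delta\ge4$, where it follows from $\Phi\ge cM$ and $q\sim M(X,0)$.

Define $\delta_0$ by $\rho(X,\delta_0)=\rho_0$. Then $\delta_0\to\infty$, and $u_0=\delta_0/\delta_*\to\infty$ by Eq. (C.2). For $\delta\ge\delta_0$, Theorem 1(d) and Eq. (A.2) give $1-\phi(\delta)\le C(\delta_0/\delta)^{a/6}$.

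We apply this bound to $\lceil6(r+1)/a\rceil$ of the $N$ factors in Eq. (C.1), and use the monotonicity of $\phi$ for the others. For large $N$,

$$
\int_{\delta_0}^\infty(1-\phi)^N\,d(\delta^r)\le C\,\delta_*^r\,u_0^r\,e^{-N\phi(\delta_0)/2}. \tag{C.6}
$$

*Case $\delta_*=\delta_1$.* Equation (A.6) gives $N\Phi(u\delta_1)\ge cu^\kappa$ for $u\ge2$. In class (I), $\delta_1>2$, so $u\delta_1\ge4$ and Eq. (C.5) is available. Hence $e^{-N\Phi}\le e^{-cu^\kappa}$ for all $u\ge2$, and $(1-\phi)^N\le e^{-cu^\kappa}$ for $2\le u\le u_0$. The right-hand side of Eq. (C.6) is at most $C\delta_*^ru_0^re^{-cu_0^\kappa}=o(\delta_*^r)$.

*Case $\delta_*=T_B$.* The integral in Eq. (8) stops at $u=1$. Equation (C.4) with $\theta=2$ gives $N\phi(\delta)\ge N^{1/3}$ for $\delta\ge2T_B$. Moreover, $\rho\sim\delta/(2T_B\ln N)$ implies $u_0\le C\ln N$. By Eq. (C.6), the whole range $\delta\ge2T_B$ contributes at most $C\delta_*^r(\ln N)^re^{-N^{1/3}/2}=o(\delta_*^r)$.

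In both cases dominated convergence in the variable $u$ proves Theorem 2. ∎

## Appendix D. Evaluation of the Regimes

By Eq. (A.6), limits may be taken inside the integral in Eq. (8) after rescaling by $\delta_*$. In particular, suppose that $T_B/\delta_1\to\infty$ and that $N\Phi(u\delta_1)\to u^p$ for every $u>0$. Then

$$
\int_0^{T_B}e^{-N\Phi(\delta)}\,d(\delta^r)\sim\Gamma(1+r/p)\,\delta_1^r. \tag{D.1}
$$

**Constant speed.** If $N\ll X^\alpha$, then $(1-q)^N\to1$ and $\delta_*\to\infty$.

For $\alpha>1$, Eq. (A.1) gives $N\Phi(\delta)\sim\delta/T_J$ on the scale $\delta_*$. The integral is then asymptotic to $\int_0^{T_B}e^{-\delta/T_J}d(\delta^r)$, which yields Eqs. (11) and (15).

For $\alpha\le1$, Eq. (D.1) applies with $p=\alpha$. The scale $\delta_1$ solves $U(\delta_1/2)\sim X^\alpha/N$, where $U(b)\sim b^\alpha\sin(\pi\alpha)/(\pi\alpha)$ for $\alpha<1$ and $U(b)\sim b/\ln b$ for $\alpha=1$. This gives Eq. (12).

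If $N/X^\alpha\to s$, then $(1-q)^N\to e^{-s}$, and dominated convergence gives Eq. (13). If $N\gg X^\alpha$, the function $e^{-N\Phi}$ equals $1$ for $\delta<2$ and tends to $0$ for $\delta>2$. The integral tends to $2^r$, which gives Eq. (14) and the corresponding fluctuation ratio.

**Random velocity.** As $\delta\to\infty$, the measures $dV(\delta u)/V(\delta)$ on $[0,1]$ converge weakly to $d(u^a)$. Substituting in Eq. (5), we obtain

$$
M\sim\frac{\delta X^{-\alpha}}{\langle t\rangle}\int_0^1G(yu)\,du\qquad\big(\alpha>1,\ \delta/X\to y\in(0,\infty]\big),
$$

$$
M\sim g\,X^{-\alpha-\gamma}\,\delta^\gamma\,V(\delta)\,\frac{\Gamma(1+\gamma)\,\Gamma(1+a)}{\Gamma(1+\gamma+a)}\qquad(1\ll\delta\ll X).
$$

As $\delta\to0$ we have $V(\delta)\to1$, so $M\sim g\,X^{-\alpha-\gamma}\delta^\gamma$.

The first expression gives the first two rows of Table 1, with $y=\infty$ and $y$ finite respectively. The second, inserted in Eq. (D.1) with $p=a+\gamma$, gives the third and fourth rows. The small-$\delta$ expression, with $p=\gamma$, gives the last row. In all rows but the first, $\delta_1=O(X)$, so the cutoff $T_B$ plays no role.

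## References

Clementi, A., d'Amore, F., Giakkoupis, G., Natale, E., 2021. Search via parallel Lévy walks on $\mathbb Z^2$. Proc. ACM PODC; arXiv:2004.01562.

Ellettari, E., Nasuti, G., Bassanoni, A., Vezzani, A., Burioni, R., 2025. Rare events and redundancy in random walkers target search in a finite domain. arXiv:2507.09452.

Erickson, K.B., 1970. Strong renewal theorems with infinite mean. Trans. Amer. Math. Soc. 151, 263.

Feller, W., 1971. An Introduction to Probability Theory and Its Applications, Vol. II, 2nd ed. Wiley.

Foss, S., Palmowski, Z., Zachary, S., 2005. The probability of exceeding a high boundary on a random time interval for a heavy-tailed random walk. Ann. Appl. Probab. 15, 1936.

Grebenkov, D.S., Metzler, R., Oshanin, G., 2026. Fastest first-passage time for multiple searchers with finite speed. arXiv:2602.15627.

Hoffmann-Jørgensen, J., 1974. Sums of independent Banach space valued random variables. Studia Math. 52, 159.

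Lawley, S.D., 2021. Extreme first passage times of piecewise deterministic Markov processes. Nonlinearity 34, 2750; arXiv:1912.03438.

Lawley, S.D., 2023. Extreme statistics of superdiffusive Lévy flights and every other Lévy subordinate Brownian motion. J. Nonlinear Sci. 33; arXiv:2103.07851.

Lawley, S.D., 2026. Universality and ambiguity in extremes of anomalous diffusion. arXiv:2604.10004.

Mikosch, T., Yslas, J., 2020. Gumbel and Fréchet convergence of the maxima of independent random walks. Adv. Appl. Probab. 52; arXiv:1904.04607.

Nagaev, S.V., 1979. Large deviations of sums of independent random variables. Ann. Probab. 7, 745.

Schuss, Z., Basnayake, K., Holcman, D., 2019. Redundancy principle and the role of extreme statistics in molecular and cellular biology. Phys. Life Rev. 28, 52.

Tang, Q., 2004. Asymptotics for the finite time ruin probability in the renewal model with consistent variation. Stoch. Models 20, 281.

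Vezzani, A., Barkai, E., Burioni, R., 2019. Single-big-jump principle in physical modeling. Phys. Rev. E 100, 012108.

Vezzani, A., Burioni, R., 2024. Fast rare events in exit times distributions of jump processes. Phys. Rev. Lett. 132; arXiv:2309.16227.

Wang, W., Höll, M., Barkai, E., 2020. Large deviations of the ballistic Lévy walk model. Phys. Rev. E 102; arXiv:2007.02341.

Weiss, G.H., Shuler, K.E., Lindenberg, K., 1983. Order statistics for first passage times in diffusion processes. J. Stat. Phys. 31, 255.

Zaburdaev, V., Denisov, S., Klafter, J., 2015. Lévy walks. Rev. Mod. Phys. 87, 483.
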